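\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\D{\mathrm{d}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Hy{\mathbb{H}}
\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\fo{\mathfrak{o}}
\def\rO{\mathrm{O}}
\def\ad{\operatorname{ad}}
\def\inte{\operatorname{int}}
\def\onk{\frac{\rO(2n-k, k)}{\rO(n)\times \rO(n-k, k)}}
\def\oni{\frac{\rO(2n+1-k, k)}{\rO(n+1)\times \rO(n-k,k)}}

\begin{document}

\title[The Cauchy problem for curved flats]{The Cauchy problem for curved flats and isothermic hypersurfaces}
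\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $U/K$-system is the soliton equation governing curved flats in a symmetric space $U/K$. For $U/K$ irreducible of rank at least two, we prove that its Cauchy problem is globally solvable on every regular line if and only if $U/K$ is Riemannian. In that case the data may be any smooth function, and a solution on a convex domain extends to the polyhedral hull cut out by the roots. The same existence and extension theorems hold for the generalised sine-Gordon equation. For arbitrary $U/K$ we parameterise all smooth local solutions by smooth functions of the roots of real type and holomorphic functions of the remaining roots. This gives the local moduli of Combescure sequences of isothermic hypersurfaces in $\R^{n+1}$, whose global Cauchy problem turns out to be unsolvable even for some small, compactly supported data.
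\end{abstract}

\maketitle

\section{Introduction}

Let $\fu$ be a real semisimple Lie algebra, $\sigma$ an involution with eigenspaces $\fk$ and $\fp$, and $U/K$ the associated symmetric space. Fix a \emph{Cartan subspace} $\fa$, that is, a maximal abelian subspace of $\fp$ consisting of semisimple elements, and a basis $a_1,\ldots,a_r$ of $\fa$. Terng's \emph{$U/K$-system} \cite{Terng} is the equation
\begin{equation}\label{uk}
[a_i,v_{x_j}]-[a_j,v_{x_i}]=[[a_i,v],[a_j,v]],\qquad v:\fa\to\fa^\perp\cap\fp .
\end{equation}
Its solutions describe the curved flats of Ferus and Pedit \cite{FP}. Particular choices of $U/K$ give the $n$-wave equations and the Gauss--Codazzi equations of isothermic surfaces, of flat Lagrangian submanifolds, and of space forms in space forms (cf.\ \cite{TW}). Donaldson and Terng \cite{DT} added isothermic hypersurfaces in $\R^{n+1}$ and Guichard co-ordinate systems on $\R^n$ to this list.

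An element $a\in\fa$ is \emph{regular} if no root vanishes on it. The moduli of all these geometric objects are usually described by means of the Cauchy problem
\begin{equation}\label{cp}
v(sa)=v_0(s),\qquad s\in\R,
\end{equation}
with $a$ regular. Cartan--K\"ahler theory solves it locally for analytic data \cite{TW}. Global solutions have been obtained by inverse scattering \cite{BC}, for rapidly decreasing data that are small or generic \cite{Terng,TU}; see \cite{ABT} for the generalised sine-Gordon equation, and \cite{Zhou} for scattering theory without the genericity assumption. Global solvability for rapidly decreasing data is stated for general $U/K$ in \cite{TW} and, with a smallness condition, in \cite[\S5]{DT}.

In this paper we determine exactly when the problem is globally solvable. We call $U/K$ \emph{irreducible} if $\fu$ has no proper non-zero $\sigma$-stable ideal, and an irreducible $U/K$ \emph{Riemannian} if the Killing form is definite on $\fp$. The system splits over irreducible factors, and is vacuous in rank one.

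\begin{theorem}\label{main}
Let $U/K$ be irreducible of rank $r\geq2$, and $\fa$ any Cartan subspace. The following are equivalent:
\begin{enumerate}
\item[(a)] $U/K$ is Riemannian.
\item[(b)] For every regular $a$ and every smooth $v_0:\R\to\fa^\perp\cap\fp$, the problem \eqref{uk}, \eqref{cp} has a unique smooth solution on all of $\fa$.
\item[(c)] For every regular $a$ and every smooth $v_0$ of compact support, it has a smooth solution on all of $\fa$.
\end{enumerate}
\end{theorem}

No decay, smallness or genericity is assumed in (b). We also prove the following.
\begin{enumerate}
\item In the Riemannian case a solution on a convex open set $\Omega$ extends uniquely to the polyhedron $\{x\,|\,\alpha(x)\in\alpha(\Omega)\text{ for all roots }\alpha\}$ (Theorem \ref{hull}).
\item Global existence and this extension theorem hold for the generalised sine-Gordon equation of \cite{TT} (Theorems \ref{gsg} and \ref{hull}).
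\item For every $U/K$ there is a non-linear d'Alembert--Weierstrass formula. It parameterises small solutions on a ball by smooth functions of the roots of real type and holomorphic functions of the other roots (Theorem \ref{moduli}).
\item In particular, smooth Combescure sequences of isothermic$_k$ hypersurfaces in $\R^{n+1}$ depend locally on $(n-k)^2+k^2$ smooth functions and $k(n-k)$ holomorphic functions of one variable. The global existence statement of \cite{DT} fails for these systems (Corollary \ref{iso}).
\end{enumerate}

Global existence rests on one observation: two quadratic conservation laws combine to bound, along each characteristic, the $L^2$-norm of all the waves that cross it. For three waves in one space dimension, global existence by energy methods is known \cite{Rauch}, as is blow-up for the opposite sign of the coupling \cite{Kaup}. We also adapt three classical tools: Carleman estimates, the convex deformation argument of \cite[Theorem 8.6.8]{Hor} and \cite{BS}, and Kuranishi's treatment of the Maurer--Cartan equation \cite{Kur}.

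These results concern the soliton equations. The submanifold built from a global solution may still have singular points. In particular we do not settle whether $\Hy^n$ has an isometric immersion with flat normal bundle into some Euclidean space, a problem stated in \cite{DOV}; a proof of non-existence in codimension $n-1$ is announced in the preprint \cite{Moore}. We do sharpen the necessary condition of \cite{DOV}.

\medskip
Section 2 rewrites \eqref{uk} in terms of roots and proves uniqueness. Section 3 contains the existence and extension theorems, and section 4 the description of local solutions. In section 5 we complete the proof of Theorem \ref{main} and apply the results to isothermic hypersurfaces. Section 6 treats immersions of $\Hy^n$.

\section{Roots and adapted forms}

The complexification of $(\fu,\sigma,\fa)$ is also the complexification of a Riemannian symmetric triple. Hence the roots of $\fa^\C$ in $\fu^\C$ form a possibly non-reduced root system $\Sigma$, and its irreducible components correspond to minimal $\sigma$-stable ideals of $\fu^\C$. We regard roots as complex valued linear functions on $\fa$. A root $\alpha$ is of \emph{real type} if $\bar\alpha=\pm\alpha$. Otherwise it is \emph{complex}, and then it maps $\fa$ onto $\C$.

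Choose a set $\Sigma_0$ containing one indivisible root on each root line. Then
\[\fk^\C=\fm\oplus\bigoplus_{\alpha\in\Sigma_0}\fk_\alpha,\]
where $\fm$ centralises $\fa$ and $\fk_\alpha$ is the part of $\fk^\C$ in the sum of the root spaces of the multiples of $\alpha$. The summands are orthogonal for the Killing form.

\begin{definition}
A $\fk$-valued differential form on an open subset of $\fa$, or of a subspace of $\fa$, is \emph{adapted} if it has no $\fm$-component and its $\fk_\alpha$-component is divisible by $\D\alpha$ for every $\alpha\in\Sigma_0$.
\end{definition}

For regular $a$, the map $\ad(a)$ is an isomorphism from $(\fa^\perp\cap\fp)^\C$ onto $\bigoplus\fk_\alpha$. So $v\mapsto\kappa=\sum_i[a_i,v]\,\D x_i$ identifies maps $v$ with adapted $1$-forms, and \eqref{uk} says that
\[F:=\D\kappa+\tfrac12[\kappa,\kappa]=0.\]
We therefore call flat adapted $1$-forms \emph{solutions}.

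\begin{lemma}\label{alg}
Adapted forms are closed under $\D$ and under the bracket. If $F$ is adapted and $a\in\fa$, then $\alpha(a)F_\alpha=\D\alpha\wedge\iota_aF_\alpha$.
\end{lemma}

\begin{proof}
The assertion about $\D$ is clear, and the bracket of two $\fk_\alpha$-components vanishes because $\D\alpha\wedge\D\alpha=0$. If $\alpha\neq\beta$, then $[\fk_\alpha,\fk_\beta]$ lies in the sum of the $\fk_\gamma$ with $\gamma$ in the span of $\alpha$ and $\beta$, and each such $\D\gamma$ divides $\D\alpha\wedge\D\beta$. For the last assertion, contract $\D\alpha\wedge F_\alpha=0$ with $a$.
\end{proof}

Fix a regular $a$ and any $b\in\fa$, and let $\Lambda$ act on $\fk_\alpha$ by $\lambda_\alpha=\alpha(b)/\alpha(a)$. An adapted $1$-form $\kappa$ is determined by $q=\kappa(a)$, and $\kappa(b)=\Lambda q$. On a plane $y+sa+tb$ the equation $F(a,b)=0$ reads
\begin{equation}\label{flow}
q_t=\Lambda q_s+[q,\Lambda q].
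\end{equation}

Fix a Euclidean norm on $\fa$, and set $C_a=\max\{|\alpha(b)/\alpha(a)|:\alpha\in\Sigma,\ |b|=1\}$.

\begin{lemma}\label{uniq}
Suppose two $C^1$ solutions on a convex open set $\Omega$ agree on a segment $\{y+sa:|s|\leq\rho\}\subset\Omega$, with $a$ regular. Then they agree at every $z\in\Omega$ with $C_a|z-y|<\rho$.
\end{lemma}

\begin{proof}
Put $b=z-y$, so that all $|\lambda_\alpha|<\rho$. The triangle $t\geq0$, $|s|+\rho t\leq\rho$ is mapped into $\Omega$. On it the difference $w$ of the two solutions of \eqref{flow} satisfies
\[|L_\alpha w_\alpha|\leq C|w|,\qquad L_\alpha=\partial_t-\lambda_\alpha\partial_s.\]
Since $w$ vanishes on the base, we may extend it by zero to $t<0$.

Let $\psi=\rho-\rho t-\sqrt{s^2+\epsilon^2}$ and $\phi=e^{A\psi}$. As $|L_\alpha\psi|\geq\rho-|\lambda_\alpha|>0$, we have $L_\alpha\bar L_\alpha\phi\geq c>0$ on the triangle for large $A$. The operator $M=e^{\tau\phi}L_\alpha e^{-\tau\phi}$ satisfies $[M^*,M]=2\tau L_\alpha\bar L_\alpha\phi$. Hence
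\[2\tau c\,\|e^{\tau\phi}h\|_{L^2}^2\leq\|e^{\tau\phi}L_\alpha h\|_{L^2}^2\]
for Lipschitz $h$ supported in the triangle. Apply this to $h=\chi(\psi)w_\alpha$, where $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\delta,\infty)$. For large $\tau$ the term $C|w|$ is absorbed by the left side, leaving
\[\|e^{\tau\phi}\chi(\psi)w\|_{L^2}\leq C'\exp(\tau e^{A\delta}).\]
Letting $\tau\to\infty$ gives $w=0$ where $\psi>\delta$. Now let $\delta,\epsilon\to0$.
\end{proof}

\section{Global solutions in the Riemannian case}

In this section $U/K$ is Riemannian. Then $\fk$ has an invariant inner product for which the $\fk_\alpha$ are orthogonal, and all roots are of real type. So $\Lambda$ is self-adjoint, and \eqref{flow} is a semilinear hyperbolic system with constant diagonal principal part. We use the standard facts about such systems: the speed of propagation is finite, a smooth solution with compactly supported data exists for as long as it stays bounded, and solutions depend smoothly on parameters.

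\begin{lemma}\label{est}
Let $q$ be a smooth solution of $q_t=\Lambda q_s+[q,\Lambda q]+g$ on $\R\times[0,T)$, where $T<\infty$. Suppose that $g$ is bounded and that $q$ and $g$ vanish for $|s|\geq R$. Then $q$ is bounded.
\end{lemma}

\begin{proof}
By invariance, $[q,\Lambda q]$ is orthogonal to both $q$ and $\Lambda q$. The first fact gives $\frac{\D}{\D t}\|q\|_{L^2}^2\leq2\|q\|_{L^2}\|g\|_{L^2}$, so $\|q(\cdot,t)\|_{L^2}$ is bounded. Together they give, for every $\mu\in\R$,
\[\partial_t\langle(\Lambda-\mu)q,q\rangle=\partial_s\langle\Lambda(\Lambda-\mu)q,q\rangle+2\langle(\Lambda-\mu)q,g\rangle.\]
Integrating over $s<s_0-\mu t$, we get
\begin{multline*}
\frac{\D}{\D t}\int_{-\infty}^{s_0-\mu t}\langle(\Lambda-\mu)q,q\rangle\,\D s\\
=|(\Lambda-\mu)q|^2(s_0-\mu t,t)+2\int_{-\infty}^{s_0-\mu t}\langle(\Lambda-\mu)q,g\rangle\,\D s .
\end{multline*}
Both integrals are bounded. So there is a constant $C_1$ with
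\begin{equation}\label{flux}
\int_0^T|(\Lambda-\lambda_\alpha)q|^2(s_0-\lambda_\alpha t,t)\,\D t\leq C_1\qquad\text{for all }s_0\text{ and }\alpha .
\end{equation}
Along the line $s=s_0-\lambda_\alpha t$, the derivative of $q_\alpha$ is the $\fk_\alpha$-component of $[q,(\Lambda-\lambda_\alpha)q]+g$. Let $N(t)$ be the supremum of $|q|$ on $\R\times[T-\delta,t]$. By \eqref{flux} and the Cauchy--Schwarz inequality,
\[N(t)\leq C\big(N(T-\delta)+\delta\sup|g|+\sqrt{C_1\delta}\,N(t)\big),\]
with $C$ depending only on $U/K$. For small $\delta$ this bounds $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (a)$\Rightarrow$(b)]
Uniqueness follows from Lemma \ref{uniq}. By Lemma \ref{est} with $g=0$, applied in both time directions, \eqref{flow} has a global solution for compactly supported data. By finite speed of propagation it has one for all smooth data.

The data define an adapted $1$-form on $\R a$, which is trivially flat. Suppose it has been extended to a flat adapted form on a subspace $V\ni a$, and let $b\notin V$. Solving \eqref{flow} extends it to a smooth adapted $\kappa$ on $V\oplus\R b$ with $F(a,b)=0$. For $c\in V$ put $G=F(a,c)$. Lemma \ref{alg} gives $F(b,c)=\Lambda G$, so the Bianchi identity evaluated on $(a,b,c)$ is
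\begin{equation}\label{bianchi}
G_t=\Lambda G_s+[q,\Lambda G]-[\Lambda q,G].
\end{equation}
This linear hyperbolic system has zero data on $V$. Hence $\iota_aF=0$, and $F=0$ by Lemma \ref{alg}. After $r-1$ steps we reach $\fa$.
\end{proof}

\begin{corollary}
Let $\gamma:\R\to U/K$ be a smooth curve whose velocity stays in the $U$-orbit of a regular vector $a$. Then $\gamma$ lies on a complete curved flat.
\end{corollary}

\begin{proof}
Lift $\gamma$ to $g:\R\to U$ with $g^{-1}g'=a+q$ and $q\in\fk$. A gauge transformation in the centraliser of $\fa$ removes the $\fm$-component of $q$. Let $\kappa$ be the global solution with data $q$, and solve $E^{-1}\D E=\sum a_i\D x_i+\kappa$ with $E(0)=g(0)$. Then $x\mapsto E(x)K$ is an isometric immersion of $\fa$ which is everywhere tangent to a flat and contains $\gamma$.
\end{proof}

\smallskip\noindent{\bf The generalised sine-Gordon equation}\nopagebreak
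\smallskip

The $\frac{\rO(n,n)}{\rO(n)\times\rO(n)}$-system has roots $x_i\pm x_j$. Its adapted $1$-forms are the $\fo(n)\oplus\fo(n)$-valued forms $\kappa=(\omega,\tau)$ with
\[\omega_{ij}=f_{ji}\D x_i-f_{ij}\D x_j,\qquad\tau_{ij}=f_{ij}\D x_i-f_{ji}\D x_j.\]
Given $c_0\in\R$, consider the following system for the $f_{ij}$, $i\neq j$, and a unit vector field $u=(u_1,\ldots,u_n)^T$, where $\theta_i=u_i\D x_i$:
\begin{equation}\label{sg}
\D\omega+\omega\wedge\omega=c_0\,\theta\wedge\theta^T,\qquad\D\tau+\tau\wedge\tau=0,\qquad\D u+\tau u=0.
\end{equation}
For $c_0=-1$ this is the generalised sine-Gordon equation \cite{TT}. Where no $u_i$ vanishes it is the Gauss--Codazzi equation of a piece of $\Hy^n$ in $\R^{2n-1}$, with metric $\sum u_i^2\D x_i^2$.

\begin{theorem}\label{gsg}
Arbitrary smooth values of the $f_{ij}$ on a regular line $\R a$, together with a unit vector $u(0)$, determine a unique smooth solution of \eqref{sg} on $\R^n$.
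\end{theorem}

\begin{proof}
The last equation determines $u$ on $\R a$. Put $\Phi=(c_0\,\theta\wedge\theta^T,0)$, an adapted $2$-form. We replace \eqref{flow} by
\[q_t=\Lambda q_s+[q,\Lambda q]-\Phi(a,b),\qquad u_t=-\tau(b)u .\]
The proof of Lemma \ref{uniq} applies to this system, and gives uniqueness. The system makes sense for $u$ of any length, and $|u|$ is independent of $t$. If we cut off the data for both $q$ and $u$, Lemma \ref{est} applies with $g=-\Phi(a,b)$. So again all smooth data have global solutions.

It remains to carry out the induction from $V$ to $V\oplus\R b$. Put $R=F-\Phi$ and $S=\D u+\tau u$. We know that $R(a,b)=0$ and $S(b)=0$, and that $R$ and $S$ pull back to zero on $V$. Since
\[(\D\theta+\omega\wedge\theta)_i=S_i\wedge\D x_i,\]
the covariant derivative of $\Phi$ is linear in $S$. So for $c\in V$ the function $G=R(a,c)$ satisfies \eqref{bianchi} with an additional term linear in $S$. Moreover $\D S+\tau\wedge S=R^\tau u$, where the superscript denotes the second component. Hence
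\[\partial_tS(c)+\tau(b)S(c)=(\Lambda G)^\tau u.\]
As $c$ runs through a basis of $V$, these equations form a linear hyperbolic system with zero data. Therefore $S=0$ and $R=0$.
\end{proof}

\smallskip\noindent{\bf Extension to the root hull}\nopagebreak
\smallskip

A \emph{wall} is an affine hyperplane on which some root is constant. The \emph{root hull} of a convex open set $\Omega\subset\fa$ is
\[\hat\Omega=\{x\in\fa\,|\,\alpha(x)\in\alpha(\Omega)\text{ for all }\alpha\in\Sigma\}.\]

\begin{theorem}\label{hull}
A smooth solution on $\Omega$ of a Riemannian $U/K$-system, or of \eqref{sg}, extends uniquely to a smooth solution on $\hat\Omega$.
\end{theorem}

For the $U/K$-system no larger domain will do, because $f(\alpha)\D\alpha$ is a solution for any function $f$ of one variable with values in the appropriate real form of $\fk_\alpha$.

\begin{proof}
\noindent{\bf Claim 1.} Let $D$ be a convex body with $C^1$ boundary whose tangent plane at $z$ is not a wall. Then a solution on $\inte D$ extends across $z$, and the germ of the extension at $z$ is unique.

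The tangent plane contains a regular direction $a$. Let $y$ be the point at distance $\delta$ from $z$ on the inner normal. For small $\delta$ the segment $y+sa$, $|s|\leq2C_a\delta$, lies in $\inte D$. There is a global solution with the given values on this segment, and by Lemma \ref{uniq} it agrees with the given one on $\inte D$ near $z$. The same lemma, with smaller $\delta$, gives uniqueness.

\smallskip
Now let $z_1\in\hat\Omega$. Choose a convex body $C\subset\Omega$, a point $z_0$, and a small closed ball $B_\epsilon$ about $0$ such that
\[z_0+B_\epsilon\subset C,\qquad C+B_\epsilon\subset\Omega,\qquad\alpha(z_1+B_\epsilon)\subset\alpha(C)\ \text{ for all }\alpha .\]
Put $z_t=(1-t)z_0+tz_1$ and $D_t=\operatorname{conv}(C\cup\{z_t\})+B_\epsilon$. This is an increasing family of convex bodies with $C^1$ boundary, and $\alpha(D_t)=\alpha(D_0)$. At a point of $\partial D_t\setminus D_0$ the tangent plane meets $z_t+B_\epsilon$ and misses $C$, so it is not a wall.

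\smallskip
\noindent{\bf Claim 2.} If $\Omega\subset\Omega'\subset\hat\Omega$ with $\Omega'$ convex and open, then two solutions on $\Omega'$ which agree on $\Omega$ are equal.

For $z_1\in\Omega'$ we may arrange that $D_1\subset\Omega'$. By Claim 1 there can be no first $t$ at which $D_t$ meets the closure of the set where the solutions differ.

\smallskip
Let $T$ be the supremum of those $t\in[0,1]$ for which the restriction of the given solution to $\inte D_0$ extends to $\inte D_t$. By Claim 2 these extensions agree with each other, and with the given solution on $\Omega\cap\inte D_t$. So we have a solution on $\inte D_T$. It extends across the points of $\partial D_T\cap\Omega$ by the given solution, and across the other boundary points by Claim 1. Uniqueness of germs makes these extensions locally compatible along the compact set $D_T$, so they define a solution near $D_T$. Hence $T=1$.

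Finally, take $C$ from a fixed exhaustion $C_1\subset C_2\subset\cdots$ of $\Omega$, with $C_j+B_\epsilon\subset C_{j+1}$ when $C=C_j$. Any two of the resulting sets $D_0$ are nested, so by Claim 2 the extensions for different $z_1$ agree on overlaps.
\end{proof}

\section{The general local solution}

Now $U/K$ is arbitrary. Let $B\subset\fa$ be the closed unit ball of any Euclidean metric. The linearisation of the system at $\kappa=0$ is $\D\phi=0$. Its adapted solutions on $B$ are the real forms
\begin{equation}\label{lin}
\phi=\sum_{\alpha\in\Sigma_0}f_\alpha(\alpha)\,\D\alpha,\qquad f_\alpha:\alpha(B)\to\fk_\alpha .
\end{equation}
If $\alpha$ is of real type then $\alpha(B)$ is a segment and $f_\alpha$ is subject only to the reality of $\phi$. If $\alpha$ is complex then $\alpha(B)$ is a filled ellipse and $f_\alpha$ is holomorphic in its interior.

Let $\pi_\alpha$ be the orthogonal projection onto $N_\alpha=(\ker\alpha)^\perp$. Let $P_\alpha$ be the Poincar\'e homotopy operator of the retraction $h_t=\pi_\alpha+t(1-\pi_\alpha)$, so that
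\[\D P_\alpha+P_\alpha\D=1-\pi_\alpha^*.\]
Since $\alpha\circ h_t=\alpha$, this operator preserves divisibility by $\D\alpha$.

Let $F$ be a $2$-form. If $\alpha$ is of real type then $\pi_\alpha^*F=0$, and we set $T_\alpha F=0$. If $\alpha$ is complex then $\pi_\alpha^*F=f(\alpha)\,\D\bar\alpha\wedge\D\alpha$, and we set $T_\alpha F=(\mathcal Cf)(\alpha)\,\D\alpha$, where $\mathcal C$ is the Cauchy transform on $\alpha(B)$. Recall that $\bar\partial\mathcal Cf=f$, and that $\mathcal C$ maps $C^{j,1/2}$ boundedly to $C^{j+1,1/2}$ on a closed smooth domain \cite[Chapter I]{Vekua}. Its kernel is smooth off the diagonal, so this gain of regularity is local.

Let $P$ and $T$ act on $\fk_\alpha$-components by $P_\alpha$ and $T_\alpha$, and put $H=P+T$. These operators commute with complex conjugation, and for adapted $2$-forms
\begin{equation}\label{hom}
\D HF+P\D F=F.
\end{equation}

\begin{theorem}\label{moduli}
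The map
\[\Psi(\kappa)=\kappa+\tfrac12H[\kappa,\kappa]\]
is a homeomorphism between two neighbourhoods of $0$ in the space of adapted $1$-forms of class $C^{1,1/2}$ on $B$, with the following properties:
\begin{enumerate}
\item[(a)] $\kappa$ is a solution if and only if $\Psi(\kappa)$ has the form \eqref{lin}.
\item[(b)] $\kappa$ is smooth on $B$ if and only if $\Psi(\kappa)$ is, and likewise on $\inte B$.
\end{enumerate}
\end{theorem}

A germ of a smooth solution becomes arbitrarily small on $B$ when pulled back by $x\mapsto\epsilon x$. So the theorem describes all local solutions.

\begin{proof}
By Lemma \ref{alg} the map $\Psi$ is well defined, and the inverse function theorem applies at $0$.

(a) By \eqref{hom} and the Jacobi identity $[[\kappa,\kappa],\kappa]=0$, the curvature $F$ of $\kappa$ satisfies
\[\D\Psi(\kappa)=F-P[\D\kappa,\kappa]=F-P[F,\kappa].\]
So $F=0$ implies $\D\Psi(\kappa)=0$. Conversely, $\D\Psi(\kappa)=0$ gives $\|F\|_\infty\leq C\|\kappa\|_\infty\|F\|_\infty$, and hence $F=0$ for small $\kappa$.

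(b) One direction follows from the mapping properties of $H$. For the other, let $B'=\rho B$ with $\rho\leq1$. Each $h_t$ preserves $B'$, so $P$ acts on forms on $B'$. We claim that if
\[\psi=\kappa+\tfrac12P[\kappa,\kappa]\]
is $C^{j,1/2}$ on $B'$, then so is $\kappa$.

Indeed, $\kappa$ is the uniform limit of the iterates $\kappa_0=0$, $\kappa_{m+1}=\psi-\frac12P[\kappa_m,\kappa_m]$, which stay uniformly small. Let $|\cdot|_i$ be the H\"older seminorm of the $i$-th derivative, measured in the operator norm. Suppose the iterates are bounded in $C^{i-1,1/2}$, where $i\leq j$ (no hypothesis if $i=0$). Since $h_t$ is linear of norm at most $1$, the Leibniz rule gives
\[|\kappa_{m+1}|_i\leq C\|\kappa_m\|_\infty|\kappa_m|_i+C_i\big(1+\|\kappa_m\|_{C^i}\big),\]
with $C$ independent of $i$ and $C_i$ independent of $m$. By smallness and interpolation the right side is at most $\frac12|\kappa_m|_i+C_i'$. Induction on $i$ proves the claim.

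Now $\psi=\Psi(\kappa)-\frac12T[\kappa,\kappa]$, and $T$ gains one derivative, on $B$ as well as locally in its interior. So (b) follows by induction on $j$.
\end{proof}

\section{The non-Riemannian case and isothermic hypersurfaces}

The implication (b)$\Rightarrow$(c) of Theorem \ref{main} is trivial. The next two propositions prove that (c)$\Rightarrow$(a).

\begin{proposition}\label{cx}
Suppose that some root $\alpha$ is complex. Then for every regular $a$ there are smooth data $v_0$, supported in $[-1,1]$ and arbitrarily small in the supremum norm, for which \eqref{uk}, \eqref{cp} has no smooth solution on $\fa$.
\end{proposition}

\begin{proof}
Let $B$ be the ellipsoid with one semi-axis $a$ and all the others of length $\delta<1/(2C_a)$, and use the metric whose unit ball is $B$. The plane $N_\alpha$ contains a point $z\in\partial B$ orthogonal to $a$. Then $|z|=\delta$, and $\alpha(z)$ lies on the boundary of $\alpha(B)$. Let
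\[f_\alpha(\zeta)=(\zeta-\alpha(z))^{5/2}X,\qquad0\neq X\in\fk_\alpha,\]
with $X$ small, and let $\phi$ be $f_\alpha(\alpha)\D\alpha$ plus its conjugate. By Theorem \ref{moduli}, $\kappa=\Psi^{-1}(\phi)$ is a solution which is smooth on $\inte B$. Cut off its values on $\R a$ to obtain data $v_0$, leaving them unchanged for $|s|\leq\frac12$.

A smooth global solution with these data would agree with $\kappa$ on $B$ near $z$, by Lemma \ref{uniq}. But $P_\alpha$ gives zero at points of $N_\alpha$, so there
\[f_\alpha(\alpha)\D\alpha=\kappa_\alpha+\tfrac12T_\alpha[\kappa,\kappa]_\alpha .\]
Thus $f_\alpha$ would be smooth up to the boundary near $\alpha(z)$, which it is not.
\end{proof}

\begin{proposition}\label{re}
Let $U/K$ be irreducible and non-Riemannian, of rank at least two, with all roots of real type. Then for some regular $a$ and some smooth $v_0$ of compact support there is no smooth solution on $\fa$.
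\end{proposition}

\begin{proof}
Conjugation preserves each component of $\Sigma$, so $\Sigma$ is irreducible. A real and an imaginary root are orthogonal, so the roots are all real or all imaginary. Passing from $\fk\oplus\fp$ to $\fk\oplus\sqrt{-1}\,\fp$ changes neither the system nor the hypotheses, so we may assume that they are real.

\smallskip\noindent{\it Reduction to rank two.}
By \cite{OM} there is a Cartan involution $\vartheta$ which commutes with $\sigma$ and preserves $\fa$. Since the roots are real, $\vartheta=-1$ on $\fa$, and so $\sigma\vartheta$ preserves each root space. The simple root spaces generate the positive ones. If $\sigma\vartheta$ were the identity on all of them, we would have $\vartheta=-1$ on $\fp$, and $U/K$ would be Riemannian.

So there is a simple root vector $X_\alpha$ with $\sigma\vartheta X_\alpha=-X_\alpha$. Choose an adjacent simple root $\beta$ and a root vector $X_\beta$ which is an eigenvector of $\sigma\vartheta$. For $X=X_\alpha$ or $X_\beta$ the bracket $[X,\vartheta X]=\pm[X,\sigma X]$ lies in $\fa$, and $[X_\alpha,\vartheta X_\beta]=0$. Hence $X_\alpha,X_\beta,\vartheta X_\alpha,\vartheta X_\beta$ generate a split simple subalgebra $\fs$ of type $A_2$, $B_2$ or $G_2$, with Cartan subalgebra $\fa'\subset\fa$.

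On the root vectors $E_\gamma$ of $\fs$ we have $\sigma E_\gamma=\epsilon_\gamma\vartheta E_\gamma$, where $\epsilon$ is a non-trivial homomorphism from the root lattice to $\{\pm1\}$. In type $G_2$ the long roots span a sublattice of index $3$, on which $\epsilon$ is still non-trivial. So we may assume that $\fs$ is $\mathfrak{sl}(3,\R)$ or $\fo(2,3)$.

\smallskip\noindent{\it A singular solution.}
If $g$ is the reflection along a vector $w$, then $g^{-1}\D g$ is flat, with entries $2(w_i\D w_j-w_j\D w_i)/|w|^2$. This gives solutions of the Riemannian system of $(\fs,\vartheta)$ as follows.

In type $A_2$, with roots $y_1,y_2,y_1-y_2$, take $w=(e^{y_1},e^{y_2},1)$. The resulting $\fo(3)$-valued form is adapted, with denominator $\Delta=1+e^{2y_1}+e^{2y_2}$.

In type $B_2$, with roots $y_1,y_2,y_1\pm y_2$, define an $\fo(2)\oplus\fo(3)$-valued form $(\omega,\tau)$ from the two vectors
\[(\cosh y_1,\cosh y_2),\qquad(\sinh y_1,\sinh y_2,\sqrt2).\]
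Both have squared length $\Delta=\cosh^2y_1+\cosh^2y_2$, and the form is adapted because
\[\omega_{12}\pm\tau_{12}=\frac{2\sinh(y_2\pm y_1)}{\Delta}\,\D(y_2\mp y_1),\qquad\tau_{i3}=-\frac{2\sqrt2\cosh y_i}{\Delta}\,\D y_i .\]

In both cases the solution has the form
\[\kappa=\sum_\gamma e^\gamma R_\gamma(e^{2y_1},e^{2y_2})\,(E_\gamma+\vartheta E_\gamma)\,\D\gamma\]
with real rational functions $R_\gamma$. Choose $x_*\in\sqrt{-1}\,\fa'$ with $e^{2\gamma(x_*)}=\epsilon_\gamma$ for all $\gamma$. Then
\[\tilde\kappa(x)=e^{\ad x_*}\kappa(x+x_*)=\sum_\gamma\epsilon_\gamma e^\gamma R_\gamma(\epsilon_{y_1}e^{2y_1},\epsilon_{y_2}e^{2y_2})\,(E_\gamma+\sigma E_\gamma)\,\D\gamma\]
is flat, real and adapted for $\sigma$. Pulled back by the orthogonal projection $\fa\to\fa'$, it solves the $U/K$-system away from its poles.

The signs $\epsilon_{y_1},\epsilon_{y_2}$ are not both positive. In type $A_2$ the poles form the curve $1+\epsilon_{y_1}e^{2y_1}+\epsilon_{y_2}e^{2y_2}=0$. In type $B_2$ with opposite signs they form a curve $\sinh^2y_i=\cosh^2y_j$. None of these curves is straight. In type $B_2$ with both signs negative the denominator is $-\sinh^2y_1-\sinh^2y_2$, and $\tilde\kappa$ blows up along every ray into the origin.

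In each case we can therefore find an open disc $O\subset\fa'$ without poles and a point $z\in\partial O$ with two properties: $\tilde\kappa$ is unbounded on the radius ending at $z$, and the tangent to $\partial O$ at $z$ is spanned by the projection of a regular $a\in\fa$. Let $y$ lie on that radius at a small distance $\delta$ from $z$. The segment $y+sa$, $|s|\leq2C_a\delta$, projects into $O$. By Lemma \ref{uniq}, a global solution equal to $\tilde\kappa$ on this segment would equal $\tilde\kappa$ on $[y,z)$, which is impossible. Translate $y$ to the origin and extend the data with compact support.
\end{proof}

This completes the proof of Theorem \ref{main}.

\smallskip\noindent{\bf Isothermic hypersurfaces}\nopagebreak
\smallskip

Fix $1\leq k\leq n-1$. Following \cite{DT}, a hypersurface in $\R^{n+1}$ is \emph{isothermic$_k$} if it has line of curvature co-ordinates in which $\sum_{i\leq n-k}g_{ii}=\sum_{i>n-k}g_{ii}$. A \emph{Combescure sequence} consists of $n$ such hypersurfaces with parallel co-ordinate directions and linearly independent vectors of Lam\'e coefficients. By \cite[Theorems 4.1 and 4.3]{DT}, a solution of the $\oni$-system and a null basis of $\R^{n-k,k}$ give a Combescure sequence, and every Combescure sequence arises in this way.

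\begin{corollary}\label{iso}
Small smooth solutions of the $\oni$-system on a ball are parameterised by
\begin{enumerate}
\item[(i)] $(n-k)^2+k^2$ smooth real functions: one of each $x_i$, and one of each $x_i\pm x_j$ with $i<j\leq n-k$ or $n-k<i<j$;
\item[(ii)] $k(n-k)$ holomorphic functions, smooth up to the boundary: one of each $x_i+\sqrt{-1}\,x_j$ with $i\leq n-k<j$.
\end{enumerate}
Together with a null basis, these data locally give all smooth Combescure sequences of isothermic$_k$ hypersurfaces. On every regular line there are compactly supported data of arbitrarily small $L^1$-norm for which the Cauchy problem has no global smooth solution.

The same holds for the $\onk$-system, which governs Guichard co-ordinate systems, if the $n$ functions of the $x_i$ are omitted.
\end{corollary}

\begin{proof}
For the Cartan subspace used in \cite{DT}, the element $\sum x_ia_i$ has eigenvalues $\pm z_i$, where $z_i=\sqrt{-1}\,x_i$ for $i\leq n-k$ and $z_i=x_i$ otherwise. In the hypersurface case it also has the eigenvalue $0$. So $\Sigma_0$ consists of the $z_i\pm z_j$, together with the $z_i$ in the hypersurface case, and each $\fk_\alpha$ is a line. The roots $z_i\pm z_j$ with $i\leq n-k<j$ are complex and, up to sign, conjugate to each other. The others are of real type. Now apply Theorem \ref{moduli} and Proposition \ref{cx}.
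\end{proof}

On a line, a holomorphic function amounts to two real analytic functions. So in the analytic category we recover the count of $n^2$ functions given in \cite{DT}.

\section{Immersions of hyperbolic space}

By Theorem \ref{gsg}, the generalised sine-Gordon equation never blows up. Any obstruction to immersing $\Hy^n$ in $\R^{2n-1}$ must therefore come from degeneracy or incompleteness of the metric. We end with an obstruction of this kind, valid in every codimension.

Let $f$ be an isometric immersion with flat normal bundle of $\Hy^n$, $n\geq2$, into a space form of curvature $c>-1$, and let $\eta_1,\ldots,\eta_n$ be its principal normals. By \cite[Lemma 4]{DOV} there are global co-ordinates $x:\Hy^n\to\R^n$, onto $\R^n$, in which the metric is
\[\sum_i\frac{\D x_i^2}{|\eta_i|^2+1+c}.\]
It is shown there that the second fundamental form grows exponentially. In fact each principal normal does so on its own, with exponent at least one.

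\begin{theorem}
Let $m_i(r)$ be the maximum of $|\eta_i|$ on the ball $B_r$ of radius $r$ about a fixed point. Then $\int_0^\infty m_i(r)e^{-r}\D r=\infty$ for every $i$.
\end{theorem}

\begin{proof}
Suppose the integral is finite, and let $M(r)=\max_{B_r}|x_i|$. Since $|\D x_i|^2=|\eta_i|^2+1+c$, we have $\sum_jM(j)e^{-j}<\infty$.

The $x_i$-lines are proper curves of bounded speed, and each spends time at most $2M(j+1)$ in $B_{j+1}$. Seen from the centre, the part of such a line outside $B_R$ therefore has angular length at most
\[\epsilon(R)=C\sum_{j\geq R}\frac{M(j+1)}{\sinh j},\]
which tends to $0$. So each line has two limiting directions $\xi_\pm$. These are the same for all lines, because any two lines stay a bounded distance apart.

Every geodesic ray from the centre contains a point whose co-ordinates lie outside the convex hull of $x(B_R)$. One half of the $x_i$-line through that point avoids $B_R$, so the direction of the ray is within $\epsilon(R)$ of $\xi_+$ or $\xi_-$. Letting $R\to\infty$, we find that there are at most two directions, contradicting $n\geq2$.
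\end{proof}

\end{document}
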